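# Gradual disclosure and sequential screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller controls what a privately informed buyer learns about his value, but does not observe what he learns. Full disclosure is known to be suboptimal, and the optimal policy has been characterized for two buyer types and a single round of disclosure. We solve the problem for a continuum of types and any number of rounds, for deterministic mechanisms and a class of exponential families that includes the normal learning model. The optimal menu has one base price. Low types learn whether their value lies in an interval around that price and, if it does not, face an ascending price clock. High types buy at once and face a descending refund clock. The seller extracts the full surplus if and only if no type's expected value exceeds her cost, and one round of disclosure is always strictly suboptimal. The proof rests on a sharp bound on information rents that holds for every disclosure protocol.

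## 1 Introduction

> *"[…] discriminatory disclosure—releasing different amounts of additional information to different buyer types—dominates full disclosure in terms of seller revenue."*
>
> Li and Shi (2017)

A seller who offers trials, samples, or inspections faces a trade-off. Information helps the buyer purchase only when trade is efficient, but it also becomes his private information. Eső and Szentes (2007) show that the seller should disclose everything when she controls only the part of the information that is independent of what the buyer already knows. Li and Shi (2017) show that this conclusion fails when her signals are directly about the buyer's value. What she should disclose instead has remained open. The sharpest answer we know of, due to Guo, Li, and Shi (2025), covers two buyer types under regularity conditions.

In these analyses the seller discloses information once. Nothing in the environment requires this: she can release some information, make an offer, and release more if the offer is declined. Because she never sees the signals, such a procedure cannot be collapsed into one round. Its order determines what the buyer knows when he gives up each option.

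In this article, we solve the optimal disclosure problem without restricting the number of rounds. In the model, a buyer privately knows a type $\theta$, which determines the distribution of his value $\omega$ for a good that costs $c$ to produce. The seller commits to a menu of protocols. Each protocol interleaves signals, which only the buyer sees, with choices by the buyer, which determine trade and payments.

**Preview of results:** Two simple contracts are the building blocks. In the first, the price rises from $c$ and the buyer is privately alerted when it reaches his value. An alerted buyer is willing to pay his full value. A buyer who has not been alerted does not buy, because his value may be below $c$. In the second, the buyer purchases at once, and a refund falls from $c$ until it reaches his value. Proposition 1 shows that these contracts extract the full surplus if no type's expected value exceeds $c$, or if all types have the same expected value. This requires no assumption on the shape or the dimension of the buyer's private information.

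Otherwise the seller must confront a buyer who ignores all signals and buys at the lowest price on offer. Proposition 2 shows that this deviation and the option never to buy, applied at every stage of a protocol, imply a lower bound on marginal information rents. The bound is sharp.

Proposition 3, our main result, characterizes the optimal menu for a continuum of types. There is one base price $P$. A low type learns whether his value lies in an interval around $P$, in which case he buys at $P$. If his value is above the interval, an ascending clock charges him exactly that value. Higher types receive wider intervals, and types above a cutoff buy at $P$ with a refund clock. Proposition 4 shows that mechanisms with one round of disclosure are bounded away from this optimum.

**Modeling choices:** Beyond Proposition 1, we make two restrictions. First, the allocation and the payment are deterministic functions of the buyer's choices, as in the option contracts of Li and Shi (2017). Second, values follow an exponential family with a concave sufficient statistic, and the type density is log-concave. We impose no condition on endogenous objects. We do not characterize the best mechanism among those confined to one round; we show that this confinement is costly.

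**Related Literature:** We contribute to the literature on sequential screening (Courty and Li, 2000) with a seller who controls information (Eső and Szentes, 2007; Li and Shi, 2017). Nested intervals first appear in Guo, Li, and Shi (2025). There, the low type's interval may exclude the highest values to reduce the high type's rent, and trade at those values is lost. Our intervals serve the same purpose, but the clock recovers the excluded values at no cost in rents. Smolin (2023) and Wei and Green (2024) study one-round disclosure about a state that is independent of the buyer's type.

Krähmer (2020) obtains full surplus extraction by letting the seller randomize secretly over information structures and cross-check the buyer's report. Zhu (2023) cross-checks the reports of several agents. Our seller faces one buyer and has no private information with which to check anything.

We also relate to work on gradual disclosure. A clock that tells a buyer when it reaches his value is due to Bergemann and Wambach (2015). In their auction the alerted bidder drops out, whereas ours buys. Heumann (2020) characterizes the optimal learning process for an initially uninformed agent who can opt out ex post. There too, part of the surplus is extracted by leaving some values with zero ex post rent. Our buyer is privately informed at the outset, and this is the source of his rents. Multiple rounds are also valuable in selling information (Babaioff, Kleinberg, and Paes Leme, 2012) and in mediation (Gottardi and Mezzetti, 2024).

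On the technical side, we use the first-order approach (Pavan, Segal, and Toikka, 2014). The option to buy blindly acts as a type-dependent outside option, as in Jullien (2000). To pass from clocks to finite protocols we use the profit-sharing argument of Madarász and Prat (2017).

**Organization:** Section 2 sets up the model. Section 3 introduces the two clocks and solves the cases without rents. Section 4 derives the rent bound and the optimal menu. Section 5 compares it with one-round disclosure, and Section 6 concludes. Proofs are collected in Appendix A.

## 2 Model

A seller can produce one unit of a good at cost $c$. The buyer's value $\omega$ lies in an open interval $\Omega$, possibly unbounded, with $c\in\Omega$. An outcome is a pair $(x,t)\in\{0,1\}\times\mathbb R$ of an allocation and a payment. The buyer's payoff is $y=\omega x-t$ and the seller's profit is $t-cx$. There is no discounting.

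**Buyer information:** The buyer does not know $\omega$. He privately knows a type $\theta\sim G$ that determines its distribution, and $\mathbb E|\omega|<\infty$. We write $\mathbb E_\theta$ for expectations given $\theta$, and $\mathbb E[\psi;B]$ for $\mathbb E[\psi\mathbf 1_B]$. Let
$$\mu(\theta)=\mathbb E_\theta[\omega],\qquad S(\theta)=\mathbb E_\theta[(\omega-c)^+].$$
The *full surplus* is $\int S\,dG$. Section 3 needs no further structure. From Section 4 on we maintain the following.

**Assumption 1.** *Types lie in $\Theta=[\theta_0,\theta_1]$ and have a positive, $C^2$, log-concave density $g$. Values have density*
$$f(\omega|\theta)=f_0(\omega)\,e^{\theta T(\omega)-A(\theta)},$$
*where $f_0$ is positive and $C^1$, and $T$ is $C^2$ with $T'>0$ and $T''\le0$. The integral $\int(1+|\omega|)e^{\theta T}f_0\,d\omega$ is finite for all $\theta$ in a neighborhood of $\Theta$.*

Under Assumption 1, $A'(\theta)=\mathbb E_\theta[T]$, $A''>0$, and $\mu$ is strictly increasing. The leading example is the normal learning model, $\omega=\theta+\varepsilon$ with $\varepsilon\sim N(0,\sigma^2)$, where $T(\omega)=\omega/\sigma^2$. The assumption also covers exponential, gamma, lognormal, and power distributions, each indexed by its natural parameter.

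### 2.1 Protocols, mechanisms, and timing

A *protocol* is a finite rooted tree with three kinds of nodes.

- At a *message node*, the buyer chooses a successor.
- At a *disclosure node*, the buyer privately observes a signal from a finite set. Its distribution may depend on $\omega$ and on earlier signals, but not otherwise on $\theta$. The node has a single successor, because the seller does not see the signal.
- Each *terminal node* carries an outcome $(x,t)$.

A *mechanism* is an arbitrary menu of protocols that includes the null outcome $(0,0)$, together with an optimal protocol and an optimal pure strategy for each type. The seller commits to the menu, the buyer selects a protocol, and the protocol is played to its end. Let $U(\theta)$ and $\pi(\theta)$ be the resulting expected payoff and profit, and assume that $\pi$ is measurable. The seller's value $\Pi^*$ is the supremum of $\int\pi\,dG$ over all mechanisms.

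A mechanism has *one round* if each protocol other than the null outcome is a disclosure node followed by a single choice among outcomes. Only the cheapest outcome with $x=0$ and the cheapest with $x=1$ then matter. Thus a one-round protocol amounts to a signal, an advance payment, and a strike price.

## 3 Two benchmarks

This section introduces two contracts. Each solves the seller's problem in a special case, and together they solve it under Assumption 1.

### 3.1 Selling on an ascending clock

A *trial contract* $(P,k,z)$, with $k\le P\le z$, has two stages. First, the buyer learns whether $\omega\in I=[k,z]$ and may buy at price $P$. If he declines, the price rises continuously from $z$, and he is privately alerted when it reaches $\omega>z$. He may buy at the current price at any moment, and he pays nothing if he never buys.

The buyer *obeys* if he buys at $P$ when $\omega\in I$, buys when alerted, and does not buy otherwise. Obedience yields
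$$x=\mathbf 1\{\omega\ge k\},\qquad y=(\omega-P)\mathbf 1\{\omega\in I\}.\tag{1}$$
The clock creates trade but no rents. It also adds no temptation, because silence removes only high values from consideration while the price goes up. A buyer who is told that $\omega\notin I$ and does not want to buy at $P$ therefore never wants to buy without an alert.

### 3.2 Buying back on a descending clock

In a *refund contract* with price $P\ge c$, the buyer purchases at $P$ immediately. A refund then falls continuously from $c$, and he is privately alerted when it reaches $\omega<c$. He may return the good for the current refund at any moment. He obeys if he returns it exactly when alerted, which yields
$$x=\mathbf 1\{\omega\ge c\},\qquad y=\omega-P.\tag{2}$$

A *clock menu* is a menu of trial and refund contracts, with the null outcome, together with an assignment under which each type finds it optimal to take his contract and obey. Clocks run continuously, so they are not protocols. However, the profit of every clock menu we use is a limit of profits of mechanisms (Lemma 2). We call a clock menu *optimal* if it earns $\Pi^*$.

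**Proposition 1 (Full surplus extraction).** *Let the type space be arbitrary. Then $\Pi^*=\int S\,dG$ in each of the following cases:*

1. **Pessimistic buyers:** *If $\mu(\theta)\le c$ for all $\theta$, the single trial contract $(c,c,c)$ is optimal.*
2. **Common mean:** *If $\mu(\theta)=P>c$ for all $\theta$, the single refund contract with price $P$ is optimal.*

Neither contract depends on $G$, and no richer class of mechanisms can do better. Together, the two parts cover the environment of Courty and Li (2000) in which types are ordered by mean-preserving spreads.

## 4 Optimal disclosure with information rents

From now on Assumption 1 holds. By Proposition 1, the remaining case is $\mu(\theta_1)>c$. Section 4.1 bounds the rents that any mechanism must leave, and Section 4.2 constructs a menu that meets the bound.

### 4.1 The seller's design problem

**The base price** Let $a\le0$ be the infimum of the payments at terminal nodes with $x=0$. The buyer can reach any terminal node by ignoring his signals, so $U\ge-a$. Add $-a$ to all payments and restore the null outcome. This leaves optimal play unchanged and weakly raises profit, so we assume throughout that $a=0$.

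The *base price* $P$ is the infimum of the payments at terminal nodes with $x=1$. It follows that
$$y\le(\omega-P)x,\qquad U(\theta)\ge\max\{0,\mu(\theta)-P\}.\tag{3}$$

**Information rents** Higher types put more weight on higher values. To lower their rents, the seller wants to deliver a given type's payoff at low values of $\omega$. By (3), a natural candidate is to give him $(\omega-P)x$ up to some value and zero above it, as in (1). She might hope to do better by charging fees for successive signals, so that his payoff at high values is negative. The next result shows that she cannot.

**Proposition 2 (Rent bound).** *Consider a mechanism with finite base price $P$. For every type $\theta$ and every $\zeta\in\mathbb R$,*
$$J_\theta(\zeta):=\mathbb E_\theta[y\,(T-\zeta)]+\mathbb E_\theta[(\omega-P)\,x\,(\zeta-T)^+]\ge0 .$$
*At every interior type at which $U$ is differentiable,*
$$U'(\theta)=(\zeta-A'(\theta))\,U(\theta)-\mathbb E_\theta[(\omega-P)\,x\,(\zeta-T)^+]+J_\theta(\zeta).\tag{4}$$
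*The outcome (1) of a trial contract has $J_\theta(T(z))=0$.*

The intuition is that a buyer pays for more information only if he prefers this to buying outright. The values that bear the fees must therefore be low on average. When $T$ is concave, these values are also associated with low types on average, so fees do not deter high types.

### 4.2 Disclosure design as rent design

**Virtual values** Fix a cutoff $\theta^*\in\Theta$ and a continuous function $\zeta$ on $[\theta_0,\theta^*]$. Define
$$h(\theta)=\frac1{g(\theta)}\int_\theta^{\theta^*}g(s)\exp\Big(\int_\theta^s[\zeta(r)-A'(r)]\,dr\Big)ds,$$
$$v(\omega,\theta)=\omega-c+h(\theta)\,(\omega-P)\,\big(\zeta(\theta)-T(\omega)\big)^+.$$
The function $h$ plays the role of the inverse hazard rate. The exponential factor appears because, by (4), the rent of one type compounds into the rents of higher types. We apply Proposition 2 below $\theta^*$ and (3) above it. This shows (Lemma 5) that a mechanism with base price $P\in\Omega$ earns at most
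$$B(P;\theta^*,\zeta)=\int_{\theta_0}^{\theta^*}\mathbb E_\theta[v^+]\,dG+\int_{\theta^*}^{\theta_1}\big[S(\theta)-\mu(\theta)+P\big]\,dG.\tag{5}$$

**Meeting the bound** Suppose each type $\theta\le\theta^*$ receives a trial contract $(P,k(\theta),z(\theta))$, and set $\zeta=T(z)$. His payoff is then
$$U(\theta)=\int_{k(\theta)}^{z(\theta)}(\omega-P)f(\omega|\theta)\,d\omega.$$
We look for $P$, $\theta^*$, and $C^1$ functions $k,z:[\theta_0,\theta^*]\to\Omega$ with $c\le k<P<z$ such that
$$h=\frac{k-c}{(P-k)\,(T(z)-T(k))},\tag{6}$$
$$h'=-1-h\,\big(T(z)-A'+g'/g\big),\tag{7}$$
$$(z-P)f(z|\theta)\,z'+(P-k)f(k|\theta)\,k'=0,\tag{8}$$
$$k(\theta^*)=c,\qquad U(\theta^*)=\mu(\theta^*)-P,\qquad U(\theta_0)=0.\tag{9}$$
Equation (6) says that the virtual value is zero at $k$. Equation (7) is the differential form of the definition of $h$, and (8) is the buyer's first-order condition. By (9), the cutoff type trades efficiently and is indifferent to buying blindly, while the lowest type earns nothing.

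**Proposition 3 (Optimal menu).** *Suppose $\mu(\theta_1)>c$. The system (6)–(9) has a solution, with $\theta^*\in(\theta_0,\theta_1]$ and $c<P<\mu(\theta^*)$, for which the following is an optimal clock menu:*

1. **Low types:** *Each $\theta\le\theta^*$ takes the trial contract $(P,k(\theta),z(\theta))$. The function $k$ is strictly decreasing and $z$ is strictly increasing, so the intervals are nested.*
2. **High types:** *Each $\theta>\theta^*$ takes the refund contract with price $P$.*

*Every solution of (6)–(9) defines a clock menu in this way, so a most profitable solution is optimal.*

Three features of the menu stand out. First, all types face the same base price, and they are screened through information alone. Lowering $k$ makes the buyer pay $P$ for a good that is worth less, and raising $z$ lets him pay $P$ for a good that is worth more. Higher types are more willing to accept the first in exchange for the second. Second, the only inefficiency is that types below $\theta^*$ do not trade at values between $c$ and $k(\theta)$. Third, a type who takes a trial contract pays nothing unless he buys.

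**Corollary 1 (When private information earns rents).** *The seller extracts the full surplus if and only if $\mu(\theta_1)\le c$. Otherwise, under the menu in Proposition 3 every type above $\theta_0$ earns a positive rent.*

## 5 Implications for one-round disclosure

In one round, the seller can charge only one price for the good. She can keep high values from generating rents only by excluding them from trade. A clock separates these two decisions, and this is always strictly profitable.

**Proposition 4 (One round is not enough).** *The supremum of profits over one-round mechanisms is strictly below $\Pi^*$.*

The proposition holds for every cost and every distribution allowed by Assumption 1. The distortions that arise with one round of disclosure are thus partly due to its timing. When $\mu(\theta_1)\le c$, they are entirely due to it.

## 6 Concluding remarks

A seller who cannot observe her signals can still choose their order. We have shown that this instrument raises her profit and also makes her problem solvable with a continuum of types. The optimal menu is described by one price, one cutoff type, and two ordinary differential equations.

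Several questions remain open. We have not determined the optimal mechanism when the seller can use lotteries and Proposition 1 does not apply. The rent bound uses the concavity of $T$, and fees for information may be useful without it. Finally, log-concavity of $g$ is used only to show that the intervals are nested. Dropping it would call for an ironing procedure.

## A Omitted proofs

### A.1 Proofs of Section 3

**Lemma 1 (Value of the contracts).** *Fix any belief about $\omega$ with finite mean $\mu$.*

1. *The buyer's best payoff from the trial contract $(P,k,z)$ is $(\mathbb E[\omega-P;I])^++(\mathbb E[\omega-P;I^c])^+$. Obedience is optimal if $\mathbb E[\omega-P;I]\ge0\ge\mathbb E[\omega-P;I^c]$.*
2. *His best payoff from the refund contract is at most $\max\{\mu,c\}-P$. If $\mu\ge c$, obedience is optimal.*

*Proof.* For part 1, a buyer who learns that $\omega\in I$ gains nothing from prices above $z$. Suppose he learns that $\omega\notin I$ and declines $P$. After an alert he earns at most zero, and he earns exactly zero by obeying. If he plans to buy at price $b\ge z$ absent an alert, he earns at most
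$$\mathbb E[\omega-b;\ \omega<k\text{ or }\omega>b]\le\mathbb E[\omega-P;I^c],$$
because $b\ge P$ and the omitted values exceed $P$. This proves part 1.

For part 2, measure payoffs relative to keeping the good. Returning it after an alert gains at most zero, and obeying gains exactly zero. Returning it for $b\le c$ absent an alert gains $\mathbb E[b-\omega;\ \omega<b\text{ or }\omega\ge c]\le c-\mu$, because the omitted values are below $c$. ∎

**Lemma 2 (Finite protocols).** *Consider a clock menu that is finite or, under Assumption 1, is of the form in Proposition 3 with continuous $k$ and $z$. If its profit is $\Pi$, then there are mechanisms whose profits have limit inferior at least $\Pi$. Hence $\Pi\le\Pi^*$.*

*Proof.* Replace an ascending clock by prices $b_j=z+j\delta$ for $j\le n$. In round $j$ the buyer learns whether $\omega\in(b_{j-1},b_j]$ and may buy at $b_j$. Replace a descending clock by refunds $b_j=c-j\delta$. In round $j$ he learns whether $\omega\in[b_j,b_{j-1})$ and may return the good for $b_j$.

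The bounds in the proof of Lemma 1 still apply, so no type's best payoff rises. Obedience now loses at most $\delta$. It yields at least the original profit at every value covered by the grid, and the loss from the other values vanishes as $n\delta\to\infty$. If there is a continuum of trial contracts, keep those of a fine finite set of types and assign each $\theta\le\theta^*$ to the nearest one. By continuity, for each $\varepsilon\in(0,1)$ we obtain a finite menu of protocols and $\varepsilon$-optimal strategies whose profit is at least $\Pi-\varepsilon$.

Now replace each payment $t$ by $t-\eta(t-cx)$, where $\eta=\sqrt\varepsilon$. A strategy with original payoff $u$ and profit $\pi$ now gives the buyer $u+\eta\pi$. Let $(u,\pi)$ correspond to his $\varepsilon$-optimal strategy and $(\tilde u,\tilde\pi)$ to one that is optimal in the new menu. Then $\tilde u+\eta\tilde\pi\ge u+\eta\pi$ and $\tilde u\le u+\varepsilon$, so $\tilde\pi\ge\pi-\eta$. The new mechanism earns at least $(1-\eta)(\Pi-\varepsilon-\eta)$. ∎

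*Proof of Proposition 1.* In each case, Lemma 1 shows that obedience is optimal for every type. By (1) and (2), trade is efficient and every type's expected payoff is zero. Lemma 2 gives $\Pi^*\ge\int S\,dG$. The reverse inequality holds because $U\ge0$. ∎

### A.2 Proofs of Section 4.1

**Lemma 3 (Rent bound at every node).** *Fix a node of a protocol and a belief under which $\omega$, $T$, and $\omega T$ are integrable. Let the buyer play optimally from that node. Suppose $\alpha,\tau\in\mathbb R$ satisfy the following:*

- *(a) Among the terminal nodes that can be reached, payments are at least $\alpha$ if $x=0$ and at least $\tau$ if $x=1$.*
- *(b) $\mathbb E[y]\ge\max\{-\alpha,\ \mathbb E[\omega]-\tau\}$.*

*Then, with $p=\tau-\alpha$, for every $\zeta\in\mathbb R$,*
$$J(\zeta;\alpha,\tau):=\mathbb E[(y+\alpha)(T-\zeta)]+\mathbb E[(\omega-p)\,x\,(\zeta-T)^+]\ge0.$$

*Proof.* We use induction on the length of the longest path from the node.

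Suppose first that all reachable terminal nodes have the same $x$, which includes the base case. If $x=0$, then (a) and (b) force $y=-\alpha$, so $J=0$. If $x=1$, they force $y=\omega-\tau$ and $\mathbb E[\omega]\ge p$. Since nondecreasing functions of $\omega$ have nonnegative covariance,
$$J=\mathbb E[(\omega-p)(T-\zeta)^+]\ge(\mathbb E[\omega]-p)\,\mathbb E[(T-\zeta)^+]\ge0.$$

Otherwise, let $\alpha'\ge\alpha$ and $\tau'\ge\tau$ be the smallest reachable payments with $x=0$ and with $x=1$.

*Step 1: $J(\cdot\,;\alpha',\tau')\ge0$.* At a message node, the buyer moves to one successor with his belief and expected payoff unchanged. He could have secured $\max\{-\alpha',\mathbb E[\omega]-\tau'\}$, so (a) and (b) hold at that successor for $(\alpha',\tau')$. At a disclosure node, he can reach the same terminal nodes after every signal. Hence (a) and (b) hold at the successor for $(\alpha',\tau')$, conditional on each signal of positive probability. In both cases we apply the induction hypothesis, and in the second we average over signals.

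*Step 2: From $(\alpha',\tau')$ to $(\alpha,\tau)$.* Let $N=\{x=0\}\cup\{T>\zeta\}$ and
$$\varphi(\zeta)=\mathbb E[T-\zeta;N]=\mathbb E[(T-\zeta)^+]-\mathbb E[(1-x)(\zeta-T)^+].$$
The function $\varphi$ is continuous and nonincreasing, and $\limsup_{\zeta\to\infty}\varphi(\zeta)\le0$. Collecting terms,
$$J(\zeta;\alpha,\tau)=\mathbb E[y(T-\zeta)]+\alpha\varphi(\zeta)+\mathbb E[(\omega-\tau)x(\zeta-T)^+].$$
Together with Step 1 and $\tau\le\tau'$, this gives
$$J(\zeta;\alpha,\tau)\ge-(\alpha'-\alpha)\,\varphi(\zeta).\tag{10}$$
The claim follows wherever $\varphi\le0$.

Next we show that $J(\cdot\,;\alpha,\tau)$ is nonincreasing on the set where $\varphi>0$. The function is Lipschitz, with right derivative
$$\mathbb E[\omega-p;N^c]-\mathbb E[y+\alpha].$$
If $\varphi(\zeta)>0$, then $N$ has positive probability. Let $m=\mathbb E[\omega|N]$. By Jensen's inequality, $T(m)\ge\mathbb E[T|N]>\zeta$. There are two cases.

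- If $m\ge p$, then $\mathbb E[\omega-p;N^c]\le\mathbb E[\omega]-p\le\mathbb E[y+\alpha]$, by (b).
- If $m<p$, then on $N^c$ we have $T(\omega)\le\zeta<T(m)$, so $\omega<p$. Hence $\mathbb E[\omega-p;N^c]\le0\le\mathbb E[y+\alpha]$, by (b).

In both cases the derivative is nonpositive.

Finally, if the set $\{\varphi>0\}$ is nonempty, it is an interval $(-\infty,\zeta_0)$ with $\zeta_0\le\infty$, and $\varphi(\zeta')\to0$ as $\zeta'\uparrow\zeta_0$. For $\zeta<\zeta'<\zeta_0$, monotonicity and (10) give $J(\zeta;\alpha,\tau)\ge-(\alpha'-\alpha)\varphi(\zeta')$. Let $\zeta'\uparrow\zeta_0$. ∎

*Proof of Proposition 2.* Apply Lemma 3 at the root of type $\theta$'s protocol with $(\alpha,\tau)=(0,P)$. Condition (b) is (3), so $J_\theta\ge0$.

Any type $\theta'$ can copy the protocol and strategy of $\theta$. The resulting payoff $\mathbb E_{\theta'}[y]$ is smooth in $\theta'$, is at most $U(\theta')$, and equals it at $\theta'=\theta$. Hence, where $U$ is differentiable,
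$$U'=\mathbb E_\theta[y(T-A')]=\mathbb E_\theta[y(T-\zeta)]+(\zeta-A')U,$$
which is (4). The last claim follows by substituting (1). ∎

### A.3 Proofs of Section 4.2

**Lemma 4 (Single crossing).** *Let $r\in\Omega$. Suppose $\psi$ has at most linear growth, is not zero almost everywhere, and satisfies $(\omega-r)\psi(\omega)\ge0$. Then $e^{A(\theta)-\theta T(r)}\,\mathbb E_\theta[\psi]$ is strictly increasing in $\theta$.*

*Proof.* The expression equals $\int\psi\,e^{\theta(T-T(r))}f_0\,d\omega$. Its derivative is $\int\psi\,(T-T(r))\,e^{\theta(T-T(r))}f_0\,d\omega>0$. ∎

We mostly apply Lemma 4 to $(\omega-P)\mathbf 1_I$ and $(\omega-P)\mathbf 1_{I^c}$, with $r=P$.

**Lemma 5 (Upper bound).** *Fix $\theta^*$ and $\zeta$ as in Section 4.2, and let $\lambda=gh$. A mechanism with base price $P\in\Omega$ earns at most*
$$B(P;\theta^*,\zeta)-\int_{\theta_0}^{\theta^*}\Big(g\,\mathbb E_\theta[v^+-xv]+\lambda\,J_\theta(\zeta(\theta))\Big)d\theta,\tag{11}$$
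*and both terms of the integrand are nonnegative.*

*Proof.* We first show that $Ue^{A-\theta T(P)}$ is nondecreasing. Take a protocol in the menu and precede it by a message node that also offers $(0,0)$ and $(1,P)$. Its value $W(\theta)$ is the maximum of finitely many smooth functions, so it is Lipschitz. Apply Lemma 3 and the computation behind (4), with $\zeta=T(P)$. Since $(\omega-P)(T(P)-T)^+\le0$, we obtain $W'\ge(T(P)-A')W$ almost everywhere. Thus $We^{A-\theta T(P)}$ is nondecreasing. By (3), $U$ is the supremum of these functions $W$, so it has the same property.

It follows that $U$ is differentiable almost everywhere and that its singular part is nondecreasing. Since $\lambda$ is $C^1$ and nonnegative, with $\lambda(\theta^*)=0$,
$$\int_{\theta_0}^{\theta^*}(\lambda U)'\,d\theta\le-\lambda(\theta_0)U(\theta_0)\le0.\tag{12}$$
We have $\lambda'=-g-\lambda(\zeta-A')$ and $\pi=\mathbb E_\theta[(\omega-c)x]-U$. Using (4), for almost every $\theta<\theta^*$,
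$$g\pi=g\,\mathbb E_\theta[xv]+(\lambda U)'-\lambda J_\theta(\zeta).\tag{13}$$
Integrate (13) and use (12). For $\theta>\theta^*$, (3) gives $\pi\le S-\mu+P$. ∎

We now study (6)–(8). Write $H(k,z)$ for the right side of (6), and let
$$\rho=\frac{(P-k)f(k|\theta)}{(z-P)f(z|\theta)}>0.$$
Then (8) reads $z'=-\rho k'$, and $h'=(H_k-\rho H_z)k'$. On $c\le k<P<z$ we have $H_k>0\ge H_z$. So (6)–(8) form a locally Lipschitz system for $(k,z)$ on a neighborhood of this region, and $h'$, $k'$, and $-z'$ have the same sign.

Suppose $c<P\le\mu(\theta^*)$. The first two conditions in (9) then determine a unique $z(\theta^*)>P$ in $\Omega$, which is continuous in $(P,\theta^*)$. Indeed, $\int_c^z(\omega-P)f(\omega|\theta^*)\,d\omega$ is negative at $z=P$, increases strictly thereafter, and tends to a limit above $\mu(\theta^*)-P$.

We solve the system backward from $\theta^*$, on its maximal interval of existence within $[\theta_0,\theta^*]$. For a report $s$ in that interval and any type $\theta$, let $I(s)=[k(s),z(s)]$ and
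$$V(s,\theta)=\mathbb E_\theta[\omega-P;I(s)],\qquad O(s,\theta)=\mathbb E_\theta[\omega-P;I(s)^c].$$
Thus $V+O=\mu(\theta)-P$ and $U(\theta)=V(\theta,\theta)$.

**Lemma 6 (Monotonicity and incentives).** *On the interval of existence:*

1. *$k'<0<z'$.*
2. *$\partial V(s,\theta)/\partial s$ has the sign of $\theta-s$.*
3. *$U'(\theta)>0$ whenever $U(\theta)=0$.*

*If the solution exists on $[\theta_0,\theta^*]$ and $U(\theta_0)=0$, the menu in Proposition 3 is a clock menu and its profit is $B(P;\theta^*,T(z))$.*

*Proof.* For part 1, note that $h(\theta^*)=0$ and $h'(\theta^*)=-1$. Suppose $h'$ has a zero, and let $\tilde\theta$ be the largest one. Then $h'<0$ on $(\tilde\theta,\theta^*]$, so $h(\tilde\theta)>0$ and $k'(\tilde\theta)=z'(\tilde\theta)=0$. Differentiating (7) gives
$$h''(\tilde\theta)=h(\tilde\theta)\big(A''-(\log g)''\big)>0.$$
Hence $h'>0$ just above $\tilde\theta$, a contradiction.

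For part 2, evaluate $k$ and $z$ at $s$ and use (8):
$$\frac{\partial V}{\partial s}=-k'\,(P-k)\,f(k|\theta)\Big(e^{(\theta-s)(T(z)-T(k))}-1\Big).$$

For part 3, (8) implies
$$U'=\mathbb E_\theta[(\omega-P)(T-A');I(\theta)].\tag{14}$$
When $U=0$ we may replace $A'$ by $T(P)$, which makes the integrand positive almost everywhere on $I(\theta)$.

Now suppose $U(\theta_0)=0$. We have $V(\theta_0,\theta_0)=0$ and $O(\theta^*,\theta^*)=0$. Part 2 and Lemma 4 give, for $\theta\le\theta^*$,
$$U(\theta)=\max_sV(s,\theta),\qquad U(\theta)\ge V(\theta_0,\theta)\ge0,\qquad U(\theta)\ge V(\theta^*,\theta)\ge\mu(\theta)-P.$$
For $\theta>\theta^*$ they give $V(s,\theta)\le V(\theta^*,\theta)\le\mu(\theta)-P$.

In particular, $V(s,s)\ge0\ge O(s,s)$, so each type is willing to obey his own trial contract. By Lemma 4, $V(s,\theta)\ge0$ if $\theta\ge s$, and $O(s,\theta)\le0$ if $\theta\le s$. Lemma 1 then shows that the best payoff of type $\theta$ from trial contract $s$ is $\max\{0,V(s,\theta),\mu(\theta)-P\}$. His best payoff from the refund contract is at most $\max\{0,\mu(\theta)-P\}$. Types above $\theta^*$ have $\mu>P>c$, so they obey the refund contract and obtain $\mu-P$. Hence the menu is a clock menu.

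It remains to compute its profit. Set $\zeta=T(z)$. By (7) and $h(\theta^*)=0$, $h$ is the function defined in Section 4.2. The virtual value is negative below $c$, positive above $P$, and strictly increasing in between. By (6) it vanishes at $k$, so $xv=v^+$. By (14), identity (4) holds with $J_\theta(\zeta)=0$, and hence so does (13). Since $U$ is $C^1$ and $U(\theta_0)=0$, both inequalities in (12) are equalities. Above $\theta^*$, $\pi=S-\mu+P$. ∎

For the rest of this subsection, assume $\mu(\theta_1)>c$. Let
$$P_0=\max\{c,\mu(\theta_0)\},\qquad R=\{(P,\theta^*):\theta^*\in\Theta,\ P_0<P\le\mu(\theta^*)\}.$$
Call a pair in $R$ *balanced* if its solution exists on $[\theta_0,\theta^*]$ and has $U(\theta_0)=0$.

**Lemma 7 (Existence).** *The balanced pairs form a relatively closed subset of $R$. There is $P_1>P_0$ such that $(P_1,\theta_1)$ is balanced and, for every $P\in(P_0,P_1)$, some pair $(P,\theta^*)$ is balanced.*

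*Proof.* Suppose $U\ge0$ on the interval of existence. There, $P<z\le z(\theta^*)$, so (7) is a linear equation with bounded coefficients and $h$ is bounded. By (6), $k$ stays away from $P$. Then $U\ge0$ keeps $z$ away from $P$. The solution remains in a compact subset of its domain, so it exists on all of $[\theta_0,\theta^*]$.

Call a pair *cheap* if its solution exists on $[\theta_0,\theta^*]$ with $U>0$ throughout, and *dear* if $U<0$ somewhere. By continuous dependence on parameters, these are disjoint and relatively open subsets of $R$. By the previous paragraph and part 3 of Lemma 6, a pair is balanced if and only if it is neither cheap nor dear. This proves closedness. Part 3 of Lemma 6 also shows that every pair with $P=\mu(\theta^*)$ is dear, because $U(\theta^*)=0$ and $\theta^*>\theta_0$.

We claim that $(P,\theta_1)$ is cheap for $P$ close to $P_0$. By part 2 of Lemma 6, $U(\theta)\ge V(\theta_1,\theta)$. As $P\downarrow P_0$, the right side converges uniformly on $\Theta$ to
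$$V_0(\theta)=\mathbb E_\theta[\omega-P_0;\ c\le\omega\le z_0],$$
where $z_0>P_0$ solves $V_0(\theta_1)=\mu(\theta_1)-P_0>0$. If $P_0=c$, then $V_0>0$. If $P_0=\mu(\theta_0)>c$, Lemma 4 applied to the complement of $[c,z_0]$ gives $V_0(\theta)>\mu(\theta)-P_0\ge0$ for $\theta<\theta_1$. In both cases $V_0>0$ on $\Theta$, which proves the claim.

Let $P_1$ be the infimum of the prices $P$ for which $(P,\theta_1)\in R$ is not cheap. Then $P_0<P_1\le\mu(\theta_1)$. By openness, $(P_1,\theta_1)$ is neither cheap nor dear. For $P\in(P_0,P_1)$, the segment from the dear pair $(P,\mu^{-1}(P))$ to the cheap pair $(P,\theta_1)$ is connected, so it contains a balanced pair. ∎

**Lemma 8 (The base price is interior).** *There is $\varepsilon_0\in(0,P_1-P_0)$ such that every mechanism with base price $P\le P_0+\varepsilon_0$ or $P\ge\sup\Omega$ earns at most $\Pi^*-\varepsilon_0$.*

*Proof.* Let $\bar\Pi(P)=\int[S-(\mu-P)^+]\,dG$, which is continuous and nondecreasing, with $\bar\Pi(P_0)>0$. By (3), a mechanism with base price $P$ earns at most $\bar\Pi(P)$. If $P\ge\sup\Omega$, (3) also implies that there is no trade, so profit is at most zero. It therefore suffices to show that $\Pi^*>\bar\Pi(P_0)$.

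Let $P=P_0+\varepsilon$. Since $\mathbb E_{\theta_0}[\omega-P_0;\omega\ge c]>0$, for small $\varepsilon>0$ there is $z>P$ in $\Omega$ such that $V(\theta)=\mathbb E_\theta[\omega-P;c\le\omega\le z]$ vanishes at $\theta_0$. By Lemma 4, $V\ge0$ on $\Theta$.

Offer the trial contract $(P,c,z)$ and the refund contract with price $P$. By Lemma 1, it is optimal to take the former and obey when $V\ge\mu-P$, and to take the latter and obey otherwise. Trade is efficient, so profit is $\bar\Pi(P)-\int e\,dG$, where
$$e=\max\{V,\mu-P\}-(\mu-P)^+.$$
The right derivative of $\bar\Pi$ at $P_0$ is $\Pr(\mu>P_0)>0$. By Lemma 2, it remains to show that $\int e\,dG=o(\varepsilon)$. Below, $C$ denotes a constant independent of $\varepsilon$ and $\theta$.

If $P_0=c$, then $z\to c$ as $\varepsilon\to0$. Likelihood ratios are bounded near $c$, so
$$e\le V\le C\,\mathbb E_{\theta_0}[\omega-P;P\le\omega\le z]=C\,\mathbb E_{\theta_0}[P-\omega;c\le\omega\le P]=O(\varepsilon^2).$$

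If $P_0=\mu(\theta_0)>c$, then $z$ converges to a point of $\Omega$ above $P_0$. Let $D(\theta)=V-\mu+P=-\mathbb E_\theta[\omega-P;\omega\notin[c,z]]$. Then $e\le D^+$ and $D(\theta_0)=\varepsilon$. By Lemma 4, $D\le C\varepsilon$ on $\Theta$. By Lemma 4 at $\varepsilon=0$, $D(\theta)$ has a strictly negative limit for each $\theta>\theta_0$. Thus $e/\varepsilon\to0$ boundedly, almost everywhere. ∎

*Proof of Proposition 3.* By Lemma 7, the balanced pairs with $P\in[P_0+\varepsilon_0,P_1]$ form a nonempty compact set. The profit of the associated clock menu is continuous on this set, so it has a maximum $\hat\Pi$. By Lemma 2, $\hat\Pi\le\Pi^*$.

Take any mechanism, with base price $P$. If $P\in[P_0+\varepsilon_0,P_1]$, choose a balanced pair $(P,\theta^*)$. By Lemmas 5 and 6, the mechanism earns at most $B(P;\theta^*,T(z))\le\hat\Pi$.

If $P_1<P<\sup\Omega$, use the solution associated with $(P_1,\theta_1)$. The second integral in (5) is then absent, and $v$ is nonincreasing in $P$. So the mechanism earns at most
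$$B(P;\theta_1,T(z))\le B(P_1;\theta_1,T(z))\le\hat\Pi.$$

All other mechanisms earn at most $\Pi^*-\varepsilon_0$, by Lemma 8. Hence $\hat\Pi=\Pi^*$. A balanced pair has $\theta^*>\theta_0$ and, not being dear, $P<\mu(\theta^*)$. The remaining claims follow from Lemmas 2 and 6. ∎

*Proof of Corollary 1.* If $\mu(\theta_1)\le c$, apply Proposition 1. Otherwise, in the optimal menu, $U(\theta)\ge V(\theta_0,\theta)>0$ for every $\theta>\theta_0$, by Lemma 4. Hence $\Pi^*<\int S\,dG$. ∎

### A.4 Proof of Proposition 4

Suppose, to the contrary, that the profits of a sequence of one-round mechanisms converge to $\Pi^*$. Let $P_n$ be their base prices. We pass to subsequences without further mention.

We begin with an observation used in both cases below. In mechanism $n$, a given type $\theta$ pays some $\alpha_n\ge0$ when $x_n=0$ and some $\tau_n\ge P_n$ when $x_n=1$. Suppose $P_n$ is bounded below and $x_n\to\mathbf 1\{\omega\ge k\}$ in probability, with $k\in\Omega$. Both outcomes then have probability bounded away from zero. Since $U_n(\theta)\ge0$, both payments are bounded, and we may assume that $(\alpha_n,\tau_n)\to(\alpha,\tau)$. The payoff $y_n$ converges, with domination, to
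$$\tilde y=(\omega-\tau)\mathbf 1\{\omega\ge k\}-\alpha\mathbf 1\{\omega<k\}.$$

*Case 1: $\mu(\theta_1)\le c$.* Here $\Pi^*=\int S\,dG$. So for almost every type, $U_n\to0$ and $x_n\to\mathbf 1\{\omega\ge c\}$ in probability. Fix two such types $\theta<\theta'$. By (3), $P_n$ is bounded below, and the observation applies to $\theta$ with $k=c$.

We have $\mathbb E_\theta[\tilde y]=0$. Moreover, $\tilde y$ is not zero almost everywhere, is nonpositive below $r=\max\{c,\tau\}$, and is positive above it. Thus $r\in\Omega$, and Lemma 4 gives $\mathbb E_{\theta'}[\tilde y]>0$. But $\theta'$ can copy $\theta$, so $\mathbb E_{\theta'}[\tilde y]\le\lim U_n(\theta')=0$, a contradiction.

*Case 2: $\mu(\theta_1)>c$.* By Lemma 8, $P_0+\varepsilon_0<P_n<\sup\Omega$ for large $n$. Choose balanced pairs $(\min\{P_n,P_1\},\theta_n^*)$, taking $\theta_n^*=\theta_1$ when $P_n\ge P_1$. They converge to a balanced pair $(P,\theta^*)$. By the proof of Proposition 3, its clock menu earns $\Pi^*$. Let $(k,z)$ be its solution and $\zeta=T(z)$.

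We also have $P_n\to P$. This is immediate unless $P_n>P_1$ along the sequence. In that case it holds because $B(\cdot\,;\theta_1,\zeta)$ is nonincreasing, is strictly decreasing near $P_1$, and equals $\Pi^*$ at $P_1$.

Apply Lemma 5 to mechanism $n$ with the fixed $(\theta^*,\zeta)$. Since $B(P_n;\theta^*,\zeta)\to\Pi^*$, the integral in (11) tends to zero. So there is a type $\theta\in(\theta_0,\theta^*)$ at which both terms of the integrand tend to zero. Write $k$ and $z$ for their values at $\theta$. The first term gives $x_n\to\mathbf 1\{\omega\ge k\}$ in probability, so the observation applies, with $\tau\ge P$. The second term and Proposition 2 show that
$$\xi\mapsto\mathbb E_\theta[\tilde y(T-\xi)]+\mathbb E_\theta[(\omega-P)(\xi-T)^+;\omega\ge k]$$
is nonnegative and vanishes at $\xi=T(z)$. Its derivative therefore vanishes there too. With $d=\tilde y-(\omega-P)\mathbf 1\{k\le\omega\le z\}$, these two facts read
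$$\mathbb E_\theta[d\,(T-T(z))]=0,\qquad\mathbb E_\theta[d]=0.$$

Now $d$ equals $-\alpha\le0$ below $k$, equals $P-\tau\le0$ on $[k,z]$, and equals $\omega-\tau$ above $z$. So $d$ is not zero almost everywhere, is nonpositive below $r=\max\{z,\tau\}$, and is positive above it. Since $\mathbb E_\theta[d]=0$, we have $r\in\Omega$ and
$$\mathbb E_\theta[d\,(T-T(z))]=\mathbb E_\theta[d\,(T-T(r))]>0,$$
a contradiction. ∎
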